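# Mean value formulas for fractional harmonic functions: a sharp inequality, rigidity without regularity, and optimal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp differential inequality for the fractional Poisson kernel of an arbitrary bounded open set. Equality at a single point characterizes balls, which strengthens the inverse mean value theorem of Bucur, Dipierro and Valdinoci. We use the inequality to solve their classification problem for kernels with constant weighted boundary limit, assuming no boundary regularity. For $C^{1,\alpha}$ sets we also prove stability with the optimal, linear, rate.

## 1. Introduction

Throughout, $n\ge2$, $0<s<1$, and $\Omega\subset\mathbb R^n$ is a bounded open set containing $0$, not necessarily connected. Put $\Omega^e=\mathbb R^n\setminus\overline\Omega$ and $\delta(y)=\operatorname{dist}(y,\partial\Omega)$. Let $\mathcal H^s(\Omega)$ be the space of continuous functions on $\mathbb R^n$ that are $s$-harmonic in $\Omega$. A set is *polar* if its Riesz capacity of order $2s$ is zero.

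Let $P_\Omega(y)$, $y\in\Omega^e$, be the fractional Poisson kernel with pole $0$. For a ball containing $0$,
$$P_{B_r(\xi)}(y)=\frac{c}{|y|^n}\left(\frac{r^2-|\xi|^2}{|y-\xi|^2-r^2}\right)^s,\qquad c=\frac{\Gamma(n/2)\sin\pi s}{\pi^{n/2+1}}.\tag{1}$$

### Known results

Kuran [17] showed that the mean value formula for harmonic functions characterizes balls. The main theorem of Bucur, Dipierro and Valdinoci [4, Theorem 1.1] is a fractional analogue. With $r=\delta(0)$ and $M=\int_{\Omega^c}P_{B_r}\le1$, it states that
$$u(0)=\frac1M\int_{\Omega^c}u\,P_{B_r}\quad\text{for all }u\in\mathcal H^s(\Omega)\tag{2}$$
implies $\Omega=B_r$.

For $C^{1,1}$ sets they also consider
$$b(p)=\lim_{\Omega^e\ni y\to p}|y|^n\delta(y)^sP_\Omega(y),\qquad p\in\partial\Omega,\tag{3}$$
with the limit taken along normals. They prove that $\Omega=B_1$ if $\delta(0)=1$ and $b$ takes the particular value $c/2^s$ at a boundary point nearest to $0$ [4, Theorems 1.5 and 1.6]. They then ask for a classification of all domains for which $b$ is constant.

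As explained below, inversion turns this question into an exterior Serrin problem. For $C^2$ sets the answer therefore follows from Soave and Valdinoci [22]. The regularity results of [8] and of the preprint [19] give a route to boundaries that are already known to be flat. We do not claim these cases as new. The rigidity theorems for rough sets in [1, 14] concern a different problem, with data on a surface at positive distance from the set.

The stability results of [4] concern the fixed kernel $P_{B_r}$. For nonlocal Serrin problems, the estimates known to me have Hölder rates. See [9], where the deficit is a Lipschitz seminorm of the boundary datum, and [6] for exterior problems with data on a parallel surface.

### New results

**Theorem A (sharp inequality).** *Let $\Phi=(|y|^nP_\Omega/c)^{-1/s}$. Then*
$$y\cdot\nabla\Phi-\Phi-\frac{|y|^2}{2n}\Delta\Phi\ \ge\ 1\qquad\text{in }\Omega^e.\tag{4}$$
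*Equality holds at one point if and only if $\Omega$ is a ball minus a polar set.*

*Consequently, let $B$ be any ball containing $0$. If $P_\Omega/P_B$ has a local maximum with value at least $1$ at some point of $\Omega^e\cap B^e$, then $\Omega\subset B$ and $B\setminus\Omega$ is polar.*

By Lemma 1 below, (2) forces $P_\Omega/P_{B_r}\equiv1/M\ge1$. So Theorem A contains [4, Theorem 1.1] for $n\geq 2$. It replaces the identity of kernels by one-sided contact at one point, and the ball need not be centred at $0$ or contained in $\Omega$.

**Theorem B (classification without regularity).**

1. *Suppose $\Omega=\operatorname{int}\overline\Omega$. Then $|y|^n\delta(y)^sP_\Omega(y)$ tends to a positive finite constant as $\delta(y)\to0$ if and only if $\Omega$ is a ball, not necessarily centred at $0$.*
2. *Let $\Omega$ be arbitrary, and suppose that*
$$u(0)=\int_{\Omega^e}uF\quad\text{for all bounded }u\in\mathcal H^s(\Omega),$$
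*where $F\ge0$ and $|y|^n\delta(y)^sF(y)$ tends to a positive finite constant as $\delta(y)\to0$. Then $\Omega$ is a ball minus a polar set.*

No rectifiability, density condition or finiteness of the number of components is assumed. The example $B_2\setminus\partial B_1$ shows that the topological hypothesis in part 1 is needed.

Part 2 applies to every multiple of the model kernel $|y|^{-n}\delta^{-s}(2+\delta)^{-s}$ of [4], and (1) then shows that the radius is $1$. In [4, Lemma 1.7], rigidity for this kernel requires a $C^{1,1}$ boundary and one particular multiple.

Let $\mathcal C(\alpha,L)$ be the class of sets $B_{1/L}\subset\Omega\subset B_L$ that, in each ball of radius $1/L$ centred on $\partial\Omega$, are a rotated subgraph of a function with $C^{1,\alpha}$ norm at most $L$.

**Theorem C (optimal stability).** *For $\Omega\in\mathcal C(\alpha,L)$ the unrestricted limit (3) exists and is continuous and positive. There are concentric balls $B_{r_1}(\xi)\subset\Omega\subset B_{r_2}(\xi)$ with*
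$$r_2-r_1\le C(n,s,\alpha,L)\left(\frac{\max b}{\min b}-1\right).$$
*The linear rate is optimal.*

The proof also gives linear stability for the exterior capacitary problem of [22]. Theorem A is used in the proofs of both B and C.

## 2. Preliminaries

Set $N=n+2s$. Normalize $(-\Delta)^s$ to have symbol $|\xi|^{2s}$. Write its singular kernel as $A|x|^{-N}$ and its fundamental solution as $k(x)=a|x|^{2s-n}$. Then
$$\gamma:=A/c=4^s\,\Gamma(1+s)\Gamma(n/2+s)/\Gamma(n/2).$$

We use standard Riesz potential theory [18]. Let $\omega_x$ be the $s$-harmonic measure of $\Omega$. The Green function $G_\Omega(x,\cdot)=k(x-\cdot)-k*\omega_x$ is symmetric and positive on $\Omega\times\Omega$, and vanishes on $\Omega^c$ outside a polar set. Write $G=G_\Omega(0,\cdot)$. On $\Omega^e$, the measure $\omega_0$ has density
$$P_\Omega(y)=A\int G(z)|y-z|^{-N}dz.$$

For bounded open $\Omega'\supset\Omega$ one has $G_{\Omega'}(0,\cdot)=G+\int_{\Omega'}G_{\Omega'}(z,\cdot)\,d\omega_0(z)$. Therefore
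$$\omega_0(\Omega')=0\quad\Longrightarrow\quad G_{\Omega'}(0,\cdot)=G\ \text{ and }\ \Omega'\setminus\Omega\text{ is polar}.\tag{5}$$

**Lemma 1.** *If $F\ge0$ vanishes on $\Omega$ and $u(0)=\int uF$ for all bounded $u\in\mathcal H^s(\Omega)$, then $F\,dy=\omega_0$.*

*Proof.* Taking $u=1$ gives $\int F=1$. Let $\sigma$ be a finite positive measure of finite energy on $\Omega^c$. By Lusin's theorem and the continuity principle, $k*\sigma$ is an increasing limit of continuous potentials of compactly supported restrictions of $\sigma$. Hence $(k*\sigma)(0)=\int(k*\sigma)F$.

Taking for $\sigma$ the Lebesgue measure on bounded subsets of $\Omega^c$ gives $k*F=k=k*\omega_0$ a.e. on $\Omega^c$. Taking $\sigma=\omega_x$ with $x\in\Omega$ gives
$$(k*F)(x)=(k*\omega_x)(0)=(k*\omega_0)(x).$$
The potentials agree a.e., so the measures agree. ∎

### Inversion

Put $y^*=y/|y|^2$ and
$$K=\{0\}\cup(\Omega^c)^*,\qquad D=\operatorname{int}K=\{0\}\cup(\Omega^e)^*,\qquad d=\operatorname{dist}(\cdot,\partial K).$$
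Every compact set with $0$ in its interior arises in this way. If $\Omega=\operatorname{int}\overline\Omega$, then $K=\overline D$.

Let $\mu$ be the equilibrium measure of $K$, normalized so that $U=k*\mu$ equals $1$ on $K$ outside a polar set. Let $v=1-U$. Riesz's construction of the Green function [18, Ch. IV, §5] gives $G(z)=k(z)v(z^*)$.

Since $\mu=-(-\Delta)^sv$, its density in $D$ is
$$\rho(x)=A\int v(z)|x-z|^{-N}dz.\tag{6}$$
Define $\phi=(a\rho/c)^{-1/s}$ in $D$. Changing variables gives
$$a\rho(x)=A\int G(z)\big(1-2x\cdot z+|x|^2|z|^2\big)^{-N/2}dz,\qquad \phi(y^*)=|y|^{-2}\Phi(y).\tag{7}$$

The definitions of $v,\rho,\phi$ in terms of $K$ commute with translations of $K$. By (1), if $K=\overline B_R(x_0)$ then $\phi=R^2-|x-x_0|^2$. Finally, $|y^*-p^*|=|y-p|/(|y||p|)$ implies
$$\frac{\phi(y^*)}{d(y^*)}=(1+o(1))\left(\frac{c}{|y|^n\delta(y)^sP_\Omega(y)}\right)^{1/s}\qquad\text{as }\delta(y)\to0.\tag{8}$$

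## 3. Proof of Theorem A

By the chain rule, $(\Delta\phi)(y^*)=|y|^2\Delta\Phi-2n\,y\cdot\nabla\Phi+2n\Phi$. Thus (4) and its equality case follow from the next statement.

**Proposition 2.** *For every compact $K$ with nonempty interior $D$,*
$$-\Delta\phi\ge2n\quad\text{in }D.$$
*Equality holds at one point if and only if $K$ is the union of a closed ball and a polar set.*

*Proof.* Translate $K$ so that the point in question is $0$, and let $\Omega$ be the corresponding bounded open set. Define
$$m_0=\int G,\qquad m_1=\frac1{m_0}\int zG,\qquad m_2=\frac1{m_0}\int|z|^2G,$$
$$t=(\gamma m_0)^{1/s},\qquad Q=Nm_2-\frac{N^2}{2s}|m_1|^2.$$
Differentiating (7) at $0$ gives $\phi=1/t$, $\nabla\rho/\rho=Nm_1$ and $\Delta\rho/\rho=2(1+s)Nm_2$. Hence
$$-\Delta\phi(0)=\frac1t\left(\frac{\Delta\rho}{s\rho}-\frac{1+s}{s^2}\frac{|\nabla\rho|^2}{\rho^2}\right)=\frac{2(1+s)}{st}\,Q.\tag{9}$$

Choose
$$\xi=\frac N{2s}m_1,\qquad r^2=t+|\xi|^2,\qquad B=B_r(\xi),\qquad w(z)=(r^2-|z-\xi|^2)_+^{1+s}.$$
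By Dyda's formula [11], in $B$ the function $(-\Delta)^sw$ equals
$$q(z):=(1+s)\gamma\Big(r^2-\frac Nn|z-\xi|^2\Big).$$
Since $w\in C^{1,s}$ and $1+s>2s$, the function $(-\Delta)^sw$ is continuous on $\mathbb R^n$. Outside $\overline B$ it equals $-A\int w(x)|z-x|^{-N}dx$, which increases with $|z-\xi|$, while $q$ strictly decreases. Therefore
$$(-\Delta)^sw>q\quad\text{outside }\overline B.$$

From $w=k*(-\Delta)^sw$ and Fubini's theorem,
$$\int G\,(-\Delta)^sw=w(0)-\int w\,d\omega_0.$$
Our choices give $w(0)=t^{1+s}$ and $\int Gq=(1+s)t^s(t-Q/n)$. Subtracting and using (9), we obtain the identity
$$s\,t^{1+s}\left(\frac{-\Delta\phi(0)}{2n}-1\right)=\int_{B^c}G\,\big((-\Delta)^sw-q\big)+\int_Bw\,d\omega_0.$$
Both terms on the right are nonnegative, which proves the inequality.

If equality holds, the first term gives $\Omega\subset B$ and the second gives $\omega_0(B)=0$. By (5), $B\setminus\Omega$ is polar. Inversion preserves polar sets, so $K$ has the stated form. The converse follows from the formula for $\phi$ on a ball. ∎

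For the last assertion of Theorem A, suppose $P_\Omega/P_B$ has a local maximum $\lambda\ge1$ at $y_0$. Let $\phi_B$ be the function $\phi$ associated with $B$. Then $\phi\ge\lambda^{-1/s}\phi_B$ near $y_0^*$, with equality at $y_0^*$. Thus
$$-2n\ge\Delta\phi(y_0^*)\ge-2n\lambda^{-1/s}\ge-2n.$$
So $\lambda=1$, and $\Omega$ is a ball minus a polar set. Both $\phi$ and $\phi_B$ now have the form $R^2-|x-x_0|^2$, with the same value and gradient at $y_0^*$. Hence the two balls coincide. ∎

## 4. The boundary condition forces regularity

Call $K$ *admissible* if it is the closure of a bounded $C^1$ open set, $v=0$ on $K$, and $v/d^s$ extends continuously from $K^c$ to $\partial K$ with positive boundary values $\beta$.

For admissible $K$, rescaling (6) and applying dominated convergence gives
$$\lim_{D\ni x\to p}\rho(x)d(x)^s=\kappa\beta(p),\qquad \kappa=A\int(z_n)_+^s|z+e_n|^{-N}dz.\tag{10}$$

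We use two published results.

* **Half-space Liouville theorem** [20]. An $s$-harmonic function in $\{x_n>0\}$ satisfying $|u|\le C(x_n)_+^s$ on $\mathbb R^n$ is a multiple of $(x_n)_+^s$.
* **Flatness theorem** (De Silva, Savin and Sire [8, Corollary 1.2]). Let $u\ge0$ be continuous and $s$-harmonic in $\{u>0\}$. Suppose that
$$u(x)=((x-p)\cdot\nu)_+^s+o(|x-p|^s)$$
at each $p\in\partial\{u>0\}$ having a tangent ball on either side, where $\nu$ is the normal pointing into $\{u>0\}$. If, within $B_1$,
$$\{x_n\le-\bar\varepsilon\}\subset\{u=0\}\subset\{x_n\le\bar\varepsilon\},\qquad\bar\varepsilon=\bar\varepsilon(n,s)>0,$$
then $\partial\{u>0\}$ is $C^{1,\alpha}$ in $B_{1/2}$ for some $\alpha>0$.

**Proposition 3.** *Suppose $K=\overline D$ and $\phi/d$ tends to a positive finite constant as $d\to0$ in $D$. Then $K$ is admissible and $\beta$ is constant.*

*Proof.* After a dilation, $\phi/d\to1$. In particular $\phi$ and $d$ are comparable throughout $D$.

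*Step 1: interior balls at every scale.* Since $v=0$ a.e. on $K$, (6) gives $|\nabla^j\rho|\le C_jd^{-j}\rho$. Hence
$$|\nabla^j\phi|\le C_jd^{1-j}.\tag{11}$$
Move from $x\in D$ a distance $\tau d(x)$ toward a nearest boundary point, with $0<\tau<1/2$ fixed. Then $\phi$ decreases by $(\tau+o(1))d(x)$. By Taylor's formula, $|\nabla\phi(x)|\ge1-C\tau-o(1)$. So $|\nabla\phi|\ge1/2$ on $\{\phi\le r_0\}$ for some $r_0>0$.

Let $p\in\partial K$ and $r<r_0$. Start at a point of $D$ very close to $p$ and follow $\dot x=\nabla\phi/|\nabla\phi|^2$ until $\phi=r$. The path stays in $D$ and has length at most $2r$. We obtain $y\in D$ with
$$|y-p|\le3r,\qquad \phi(y)=r,\qquad d(y)\ge r/C.\tag{12}$$

*Step 2: growth of $v$.* Let $x\notin K$ with $r=d(x)<r_0$. Take $y$ from (12), with $p$ a nearest boundary point. Averaging the mean value formula at $x$ over radii in $(r/4,r/2)$ gives
$$v(x)\le Cr^{2s}\int\frac{v(z)\,dz}{(r+|z-x|)^N}\le Cr^{2s}\rho(y)\le Cr^s.$$
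Now $v\le1$, $v=0$ a.e. on $K$, and a Riesz potential is everywhere the limit of its ball averages. It follows that $v\le C\operatorname{dist}(\cdot,K)^s$ on $\mathbb R^n$. Interior estimates then give $v\in C^s(\mathbb R^n)$.

*Step 3: blow-ups.* Take any $p_j\in\partial K$ and $r_j\to0$. Put
$$D_j=\frac{D-p_j}{r_j},\qquad v_j(x)=\frac{v(p_j+r_jx)}{r_j^s},\qquad \phi_j(x)=\frac{\phi(p_j+r_jx)}{r_j}.$$
Along a subsequence, $v_j\to v_\infty$ and $\operatorname{dist}(\cdot,D_j^c)\to d_Z:=\operatorname{dist}(\cdot,Z)$ locally uniformly, for a closed set $Z$.

By (12), every limit of points of $\partial D_j$ lies in $\partial Z$. In particular $0\in\partial Z$. Compact subsets of $Z^c$ eventually lie in $D_j$, and compact subsets of $\operatorname{int}Z$ eventually miss $\overline{D_j}$. Hence $v_\infty$ is $s$-harmonic in $\operatorname{int}Z$, and
$$0\le v_\infty\le C\operatorname{dist}(\cdot,Z^c)^s.\tag{13}$$

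By (11), $\phi_j\to d_Z$ smoothly on compact subsets of $Z^c$. Since $v_j\le C|x|^s$, we may pass to the limit in (6):
$$A\int v_\infty(z)|x-z|^{-N}dz=\frac ca\,d_Z(x)^{-s}\qquad(x\notin Z).\tag{14}$$

As $d_Z$ is smooth outside $Z$, nearest points in $Z$ are unique. By Motzkin's theorem $Z$ is convex, so $d_Z$ is convex. But Proposition 2 gives $\Delta d_Z\le0$ in $Z^c$. Hence $\nabla^2d_Z=0$ there.

On each component of $Z^c$, the function $d_Z$ is thus affine and vanishes on the boundary, so the component is a half-space. Consequently $Z$ is a half-space or a slab, possibly of zero width.

For a slab, (13) makes $v_\infty$ bounded. The left side of (14) is then $O(d_Z^{-2s})$, which is impossible as $d_Z\to\infty$. So $Z=\{x\cdot\nu\ge0\}$ for a unit vector $\nu$. The Liouville theorem and (14) give
$$v_\infty=\beta\,(x\cdot\nu)_+^s,\qquad \beta=\frac{c}{a\kappa}.$$

*Step 4: conclusion.* The constant $\beta$ is the same for all blow-ups. A tangent ball at $p$ determines $\nu$ for every blow-up centred at $p$, so $v/\beta$ has the expansion required in the flatness theorem. Step 3 also gives the required flatness at small scales about every boundary point. Thus $\partial K$ is $C^{1,\alpha}$, with $D$ on one side.

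Finally, let $x_j\notin K$ with $r_j=d(x_j)\to0$, and let $p_j$ be nearest boundary points. Along a subsequence, $(x_j-p_j)/r_j\to e$ with $|e|=1$ and $B_1(e)\subset Z$. This forces $e=\nu$, so $v(x_j)/d(x_j)^s\to\beta$. ∎

## 5. Symmetry of admissible sets

Write
$$I(\sigma)=\iint k(x-y)\,d\sigma\,d\sigma,\qquad \mathcal E(f)=\frac A2\iint\frac{(f(x)-f(y))^2}{|x-y|^N}\,dx\,dy.$$
Then $\operatorname{Cap}K=\mu(K)=I(\mu)=\mathcal E(U)$. If $f\in L^{2n/(n-2s)}$ has finite energy and $\sigma\geq 0$ is absolutely continuous with finite energy, duality gives
$$\mathcal E(f)\ge2\int f\,d\sigma-I(\sigma).\tag{15}$$

The next lemma is a form of the fractional Hadamard formula (compare [24]). We prove it because our sets are only $C^1$. From now on $\nu$ is the outer normal of $K$.

**Lemma 4.** *Let $K$ be admissible. Then $\mu=\rho\mathbf 1_D\,dx$. For $X\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ and $\mu_t=(\mathrm{id}+tX)_\#\mu$,*
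$$I(\mu_t)=I(\mu)-c_1t\int_{\partial K}\beta^2X\cdot\nu+O(t^2),\qquad c_1=c_1(n,s)>0.$$
*In particular,*
$$(n-2s)\operatorname{Cap}K=c_1\int_{\partial K}\beta^2\,x\cdot\nu.\tag{16}$$

*Proof.* Test $\mu=-(-\Delta)^sv$ against a bump function at scale $r$ centred at $p\in\partial K$. Since $v\le C|x-p|^s$, we get $\mu(B_r(p))\le Cr^{n-s}$. The boundary is covered by $O(r^{1-n})$ such balls, so $\mu(\partial K)=0$.

As $X$ is Lipschitz, $I(\mu_t)=I(\mu)+tJ+O(t^2)$, where
$$J=\iint\nabla k(x-y)\cdot(X(x)-X(y))\,d\mu\,d\mu.$$
Let $\zeta_\varepsilon\geq 0$ be a radial mollifier supported in $B_\varepsilon$. We have $|\nabla(k*\zeta_\varepsilon)(x)|\le Ck(x)/|x|$ uniformly in $\varepsilon$. Dominated convergence and symmetry give
$$J=-2\lim_{\varepsilon\to0}\int_DX\cdot(\nabla\zeta_\varepsilon*v)\,\rho\,dx.$$

The integrand vanishes where $d>\varepsilon$. Suppose $d(x)=\tau\varepsilon$ with $0<\tau\le1$, and let $p$ be a nearest boundary point. Admissibility and (10) give, uniformly,
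$$(\nabla\zeta_\varepsilon*v)(x)=\varepsilon^{s-1}\big(\beta(p)g(\tau)\nu(p)+o(1)\big),\qquad \rho(x)=(\kappa\beta(p)+o(1))(\tau\varepsilon)^{-s}.$$
Here $g(\tau)=\partial_n\big(\zeta_1*(z_n)_+^s\big)(-\tau e_n)$ is nonnegative and not identically zero. Integration in local graph coordinates gives the formula, with $c_1=2\kappa\int_0^1g(\tau)\tau^{-s}d\tau$. Taking $X=x$ near $K$ gives (16). ∎

**Proposition 5.** *An admissible set with constant $\beta$ is a ball.*

We use Brock's continuous Steiner symmetrization [3], in the unit-speed form of [5]. It has been applied to fractional energies in [7] and to fractional overdetermined problems in [10].

*Proof.* Write $x=(x_1,x')$ and $\pi(x)=x'$, and fix $\lambda\in\mathbb R$.

Given a finite union $E\subset\mathbb R$ of bounded open intervals, move the centre of each interval toward $\lambda$ at unit speed, stopping when it reaches $\lambda$. Whenever intervals touch, including initially, merge them and continue. The resulting flow $E^t$ preserves measure and inclusion [5, §2]. Comparison with a single interval shows that
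$$[x_1-t,x_1+t]\subset E\quad\Longrightarrow\quad x_1\in E^t.\tag{17}$$

For $0<\ell<1$, the slice $E_{\ell,x'}=\{x_1:U(x_1,x')>\ell\}$ is a finite union of bounded intervals. Indeed, $U$ is continuous, equals $1$ on $K$, is analytic off $K$, and vanishes at infinity. Define
$$U_t(x)=\int_0^1\mathbf 1_{E^t_{\ell,x'}}(x_1)\,d\ell.$$
This function is equimeasurable with $U$.

Let $S_+(\lambda)$ be the set of $(\ell,x')$ whose slice has an interval centred strictly to the right of $\lambda$. Define $S_-(\lambda)$ likewise, with "left".

*Step 1: if both $S_\pm(\lambda)$ have positive measure, then*
$$\liminf_{t\downarrow0}\frac{\mathcal E(U)-\mathcal E(U_t)}t>0.\tag{18}$$
By the layer-cake formula,
$$\mathcal E(U_t)=2A\iint_{0<\ell<\ell'<1}\iint\left[\,|E_{\ell',x'}|\,\|g\|_1-\int_{E^t_{\ell',x'}}\int_{E^t_{\ell,y'}}g(x_1-y_1)\,dy_1dx_1\right]dx'dy'\,d\ell\,d\ell',$$
where $g(\tau)=(\tau^2+|x'-y'|^2)^{-N/2}$.

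The integral of $g(x_1-y_1)$ over two intervals of fixed lengths is an even function of the difference of their centres. Its derivative is negative on $(0,\infty)$, since convolution with a symmetric interval preserves this property.

Between mergers, distances between centres do not increase. So the bracket is nonincreasing in $t$. Its initial derivative is strictly negative if one slice belongs to $S_+$ and the other to $S_-$. Fatou's lemma proves (18).

*Step 2: (18) fails for all but countably many $\lambda$.* The compact set $\pi(\{p\in\partial K:\nu_1(p)=0\})$ is null by the area formula. Outside it, the slices of $D$ are finite unions of intervals with disjoint closures, and their endpoints are locally $C^1$ in $x'$.

Let $O$ be the open set of such $x'$ for which no centre equals $\lambda$. For all but countably many $\lambda$, the set $O$ has full measure. Fix such a $\lambda$, and let $D^t$ be the slicewise flow of $D$ over $O$. By preservation of inclusion, $U_t=1$ on $D^t$.

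For $p\in\partial K$ over $O$, let $\sigma(p)=\pm1$ be the initial velocity of the interval ending at $p$. Define
$$W(p)=\begin{cases}\sigma(p)\nu_1(p),&\pi(p)\in O,\\-|\nu_1(p)|,&\pi(p)\notin O.\end{cases}$$
This function is bounded and lower semicontinuous. The two endpoints of an interval have the same velocity, so the area formula gives $\int_{\partial K}W=0$.

Given $\eta>0$, approximate $W$ from below by a continuous function, multiply by $\nu$, and approximate uniformly by a smooth field. This gives $X\in C_c^\infty$ with
$$X\cdot\nu<W\ \text{ on }\partial K,\qquad \int_{\partial K}X\cdot\nu>-\eta.$$

We claim that, for small $t$, every point of $(\mathrm{id}+tX)(D)$ lying over $O$ belongs to $D^t$. Otherwise there are $t_j\to0$ and $x_j\in D$, $x_j\to p$, such that $y_j=x_j+t_jX(x_j)$ lies over $O$ but not in $D^{t_j}$.

By (17), $z_j=y_j-t_j\sigma_je_1\notin D$ for some $|\sigma_j|\le1$. Thus $p\in\partial K$. If $\pi(p)\in O$, the flow near $p$ is a translation for a uniform short time, so we can take $\sigma_j=\sigma(p)$.

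Pass to a subsequence with $\sigma_j\to\sigma_\infty$. Since $x_j\in D$, $z_j\notin D$ and $\partial K$ is $C^1$,
$$0\le\lim\frac{z_j-x_j}{t_j}\cdot\nu(p)=X(p)\cdot\nu(p)-\sigma_\infty\nu_1(p)\le X(p)\cdot\nu(p)-W(p).$$
This contradiction proves the claim.

The measure $\mu_t$ is absolutely continuous, so the claim gives $U_t=1$ $\mu_t$-a.e. By (15) and Lemma 4,
$$\mathcal E(U_t)\ge2\mu(K)-I(\mu_t)\ge\mathcal E(U)-c_1\beta^2\eta\,t-O(t^2).$$
As $\eta$ is arbitrary, (18) fails.

*Step 3.* For a dense set of $\lambda$, one of $S_\pm(\lambda)$ is therefore null. Hence almost every nonempty slice is, up to finitely many points, a single interval with one common centre. By continuity, $U$ is symmetric and nonincreasing in $x_1$ about a hyperplane.

The direction was arbitrary. So $K=\{U=1\}$ is Steiner symmetric about every hyperplane through its centroid, and is a ball. ∎

**Proof of Theorem B.** Balls satisfy the condition in part 1, by (1). The converse follows from (8) and Propositions 3 and 5.

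For part 2, Lemma 1 gives $\omega_0=F\mathbf 1_{\Omega^e}dy$. Put $\Omega'=\operatorname{int}\overline\Omega$. By (5), $\Omega'\setminus\Omega$ is polar and $P_{\Omega'}=P_\Omega=F$ a.e. in $\Omega^e$. The distances to $\partial\Omega$ and $\partial\Omega'$ agree in $\Omega^e$, and $P_{\Omega'}$ is continuous. So part 1 applies to $\Omega'$. ∎

## 6. Proof of Theorem C

We may assume $\alpha<s$. In a bounded $C^{1,\alpha}$ set, a solution with zero exterior data and bounded fractional Laplacian has $u/d^s\in C^\alpha$ up to the boundary. The estimate is uniform when the $C^{1,\alpha}$ character and diameter are bounded [21].

Apply this to $v$ times a cutoff equal to $1$ near $K$, and use the Hopf lemma in $C^{1,\alpha}$ sets [13, Ch. 2]. It follows that $K$ is admissible, with a Hölder bound for $v/d^s$ near $\partial K$ that is uniform over $\mathcal C(\alpha,L)$.

By (8) and (10), the limit $b$ exists and is continuous and positive. Setting $R(p)=\frac12\lim_{x\to p}\phi(x)/d(x)$ for $p\in\partial K$, we have
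$$b(p^*)=c\,(2R(p))^{-s},\qquad \beta=c_2R^{-s},\qquad c_2=c_2(n,s).$$
When $K$ is a ball, $R$ is its radius.

*Step 1: reduction to nearly spherical sets.* Suppose the estimate fails, with constants tending to infinity, along a sequence $\Omega_j\in\mathcal C(\alpha,L)$. Then $\varepsilon_j=\max b_j/\min b_j-1\to0$.

A subsequence of $K_j$ converges in $C^{1,\alpha/2}$. The equilibrium potentials converge too, by equicontinuity, uniform decay and uniqueness. The uniform Hölder bound shows that the limit set has constant $\beta$. By Proposition 5, it is a ball.

It suffices to place $\partial K_j$, for large $j$, in an annulus of width $C\varepsilon_j$. Indeed, inversion preserves spheres and is uniformly bi-Lipschitz near these boundaries.

Drop the index $j$; below, $o(1)$ refers to $j\to\infty$. Dilate $K$ so that
$$1-\varepsilon\le R\le1,\qquad 0\le\varepsilon\le C\varepsilon_j.$$
Let $\psi$ solve the classical torsion problem $-\Delta\psi=2n$ in $D$, $\psi=0$ on $\partial K$. Translate $K$ so that $\psi$ is maximal at $0$. These maximum points converge to the centre of the limit ball, so
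$$K=\{r\theta:\ \theta\in S^{n-1},\ 0\le r\le1+h(\theta)\},\qquad \|h\|_{C^{1,\alpha/2}}=o(1).$$
We use normalized measure $d\theta$ on the sphere. We must prove $\|h\|_\infty\le C\varepsilon$.

*Step 2: the mean of $h$.* The isocapacitary inequality follows from the fractional Pólya–Szegő inequality [2]. Combining it with (16) and $x\cdot\nu>0$ gives
$$\left(\frac{|K|}{|B_1|}\right)^{1-2s/n}\le\frac{\operatorname{Cap}K}{\operatorname{Cap}\overline B_1}=\frac{1}{n|B_1|}\int_{\partial K}R^{-2s}x\cdot\nu\le(1-\varepsilon)^{-2s}\frac{|K|}{|B_1|}.$$
Thus $\int(1+h)^nd\theta=|K|/|B_1|\ge(1-\varepsilon)^n$, and
$$\int h\,d\theta\ge-\varepsilon-o(1)\|h\|_1.\tag{19}$$

*Step 3: lower bound and $L^1$ bound.* Proposition 2 and the maximum principle give $0\le\psi\le\phi$. Hence
$$|\nabla\psi|\le2R\le2\quad\text{on }\partial K.$$
As in work on the classical Serrin problem [12, 23], consider the harmonic functions
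$$H=\tfrac12(\psi+|x|^2-1),\qquad g=x\cdot\nabla H-H.$$
On $\partial K$ we have $H=h+h^2/2$ and
$$1\ge\tfrac14|\nabla\psi|^2+\psi=1-2g+|\nabla H|^2.$$
So $g\ge0$ in $D$. Also $\nabla H(0)=\nabla g(0)=0$ and $g(0)=-H(0)$.

By boundary $C^{1,\alpha}$ estimates for the classical Green function [15, §8.11], the classical harmonic measure of $D$ at $0$ is $(1+o(1))\,d\theta$, uniformly in $\theta$. With (19), this yields
$$0\le g(0)\le\varepsilon+o(1)\|h\|_1.\tag{20}$$

We have $g(x)-g(0)\ge-Cg(0)|x|^2$ throughout $D$. For $|x|\le1/4$ this follows from Harnack's inequality and interior estimates, and elsewhere from $g\ge0$. Integrate
$$\partial_r\frac{H(r\theta)-H(0)}r=\frac{g(r\theta)-g(0)}{r^2}$$
from $r=0$. This gives $H\ge-Cg(0)$ in $K$.

The mean of $H$ with respect to harmonic measure is $H(0)\le0$, so the mean of $|H|$ is at most $Cg(0)$. Thus $h\ge-Cg(0)$ and $\|h\|_1\le Cg(0)$. Absorbing the error in (20), we conclude that
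$$h\ge-C\varepsilon,\qquad\|h\|_1\le C\varepsilon.\tag{21}$$

*Step 4: upper bound.* Suppose $m=\max h=h(\theta_0)>0$. Put $B=B_{1+m}$ and $p=(1+m)\theta_0$, and let $v_B$ be the function $v$ for $\overline B$. The difference $v-v_B$ is $s$-harmonic outside $\overline B$ and vanishes at infinity. Riesz's formula for the exterior of a ball [16, 18] gives
$$v(x)-v_B(x)=c\int_{B}\left(\frac{|x|^2-(1+m)^2}{(1+m)^2-|y|^2}\right)^s\frac{v(y)}{|x-y|^n}\,dy.$$
Divide by $|x-p|^s$ and let $x\to p$ radially. By Fatou's lemma,
$$\int_{B\setminus K}\frac{v(y)\,dy}{(1+m-|y|)^s|p-y|^n}\le C\big(R(p)^{-s}-(1+m)^{-s}\big)\le C(\varepsilon+m).$$

The uniform Hölder bound and $\beta\ge c_2$ give $v(r\theta)\ge C^{-1}(r-1-h(\theta))^s$ in $B\setminus K$. Moreover,
$$\int_{1+h}^{1+m}\frac{(r-1-h)^s}{(1+m-r)^s}\,dr=\Gamma(1+s)\Gamma(1-s)\,(m-h).$$

Fix a small $\tau>0$ and restrict the integral to $|\theta-\theta_0|<\tau$. For large $j$, we have $|p-y|\le C\tau$ there. By (21),
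$$C(\varepsilon+m)\ge\tau^{-n}\int_{|\theta-\theta_0|<\tau}(m-h)\,d\theta\ge\frac{m}{C\tau}-C\tau^{-n}\varepsilon,$$
with $C$ independent of $\tau$ and $j$. Choosing $\tau$ small gives $m\le C\varepsilon$. Together with (21), this proves the estimate.

*Optimality.* Let $K$ be the centred ellipsoid with semiaxes $1,\dots,1,1+t$. At each boundary point it has inscribed and circumscribed tangent balls of radii $1+O(t)$. Monotonicity of equilibrium potentials gives $R=1+O(t)$, so $\max b/\min b-1=O(t)$.

For small $t>0$, the corresponding $\Omega$ has diameter $2$ and lies in the slab $|y_n|<1/(1+t)$. Hence $r_2-r_1\ge t/(1+t)$ for every admissible pair of balls. No rate better than linear is possible. ∎
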